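\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\Fl}{\mathcal{F}}

\begin{document}
\title{Strongly flat covers, Ore domains, and chain domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Covering class, Strongly flat module, Ore domain, Chain domain}
\subjclass[2020]{Primary 16D40, 16E30. Secondary 16U20}

\begin{abstract}
We give a short proof of a theorem of Facchini and Nazemian: a right chain
domain whose strongly flat left modules form a covering class is right
invariant, and all its flat left modules are strongly flat. (1)~We obtain the
second assertion over every right Ore domain, and one module at a time: a flat
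module with a strongly flat cover is strongly flat. (2)~We deduce the first
assertion from a Nakayama lemma for strongly flat left ideals. (3)~We show that
the ring is invariant on both sides when it is left Ore, in particular when it
is a two-sided chain domain, and that this can fail otherwise.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of
Facchini and Nazemian \cite{FN} on strongly flat covers over chain domains.

Let $R$ be a right Ore domain, not necessarily commutative, with division ring
of right fractions $Q$. A left $R$-module $S$ is {\em strongly flat} if
$\Ext^1_R(S,C)=0$ for all left modules $C$ with $\Ext^1_R(Q,C)=0$. These modules
form a subclass $\SF$ of the class $\Fl$ of flat left modules. A {\em strongly
flat cover} of a module $M$ is a morphism $f\colon S\to M$, with $S\in\SF$, such
that every morphism from a module in $\SF$ to $M$ factors through $f$, and every
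endomorphism $g$ of $S$ with $fg=f$ is an automorphism. The class $\SF$ is
{\em covering} if every left module has such a cover.

Enochs asked whether covering classes must be closed under direct limits. For
$\SF$, this closure property amounts to $\SF=\Fl$. The answer for $\SF$ is
positive over commutative domains by Bazzoni and Salce \cite{BSa}, and over
commutative rings by Bazzoni and Positselski \cite{BP}. The results of Bazzoni
and \v{S}aroch \cite{BS} give a positive answer when ${}_RQ$ is
$\aleph_n$-presented for some finite $n$, and for every $Q$ under an additional
set-theoretic hypothesis. For arbitrary classes, a recent preprint of Zhang
\cite{Z} gives a counterexample under $V=L$.

A {\em right chain domain} is a domain whose right ideals are linearly ordered
by inclusion. It is a {\em chain domain} if its left ideals are linearly ordered
too. The theorem of Facchini and Nazemian \cite[Abstract and Theorem~5.17]{FN}
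says that if $\SF$ is covering over a right chain domain $R$, then $R$ is right
invariant and $\SF=\Fl$. Their proof reduces to chain domains of rank one, and
then follows the classification of these rings as invariant, nearly simple or
exceptional. It also uses a non-commutative Matlis equivalence, results on
endomorphism rings of uniserial modules, and P\v{r}\'{\i}hoda's description
\cite{Pr} of the direct summands of direct sums of copies of a uniserial module.

Our proof uses none of these tools, and no result of \cite{FN}. Besides the
basic properties of flatness, it needs only Wakamatsu's Lemma and the standard
description of strongly flat modules as direct summands, both of which are also
used in \cite{FN}. We prove the two conclusions in the opposite order. The
equality $\SF=\Fl$ comes first, and holds over every right Ore domain for which
$\SF$ is covering (Theorem~\ref{ore}). This answers the question on direct
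limits raised in \cite{FN} for all these rings. Over a right chain domain, it
makes all left ideals strongly flat, and invariance follows
(Theorem~\ref{main}).

The idea of mapping a cover into its own kernel by a morphism $h$, and then
using the invertibility of $1-h$, is taken from Bazzoni, Positselski and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{BPS}. The argument closest to ours is that of
\cite[Theorem~2.2]{BS}, where $\kappa$-purity and an extension argument yield an
$h$ that fixes a given element of the kernel. Our observation is that it is
enough to fix the element modulo multiples of a given non-zero $s\in R$. For
this ordinary purity suffices, whatever the size of $Q$.

One point in the statement of the theorem needs a correction. We use
{\em right invariant} in its usual sense, $Ra\subseteq aR$ for all $a\in R$. In
the Introduction and in Theorem~5.17 of \cite{FN}, the conclusion is stated as
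$Ra=aR$, and the proof given there treats $R$ as a chain domain on both sides.
We prove $Ra\subseteq aR$ for right chain domains, and $Ra=aR$ for those that
are left Ore, which include the chain domains. Without the left Ore condition
the equality is false, as Example~\ref{skew} shows.

\section{Strongly flat modules over right Ore domains}\label{s:ore}

{\em Throughout this section, $R$ is a right Ore domain with division ring of
right fractions $Q$, and modules are left $R$-modules.}

The module ${}_RQ$ is flat, and flat modules are torsion-free. A module on which
all non-zero elements of $R$ act bijectively is a vector space over $Q$, hence a
direct sum of copies of ${}_RQ$. We will use three standard facts.

\begin{itemize}
\item[(A)] If $C$ is a submodule of $L$ and $L/C$ is flat, then
$X\otimes_RC\to X\otimes_RL$ is injective for every right module $X$. For
$X=R/A$, this says that $C\cap AL=AC$ for every right ideal $A$.

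\item[(B)] A strongly flat cover is surjective, and its kernel $C$ satisfies
$\Ext^1_R(Q,C)=0$ (Wakamatsu's Lemma \cite[Lemma~5.13]{GT}).

\item[(C)] A module is strongly flat if and only if it is a direct summand of a
module $N$ that has a free submodule $F$ with $N/F$ a vector space over $Q$
\cite[Corollary~6.13]{GT}.
\end{itemize}

In \cite{GT}, the condition on $N/F$ is that it be a transfinite extension of
copies of $Q$. This is the same condition, because the non-zero elements of $R$
act bijectively on any such extension.

For $N$ and $F$ as in (C) and $0\ne s\in R$, we have $N=F+sN$. Thus every
$x\in N$ can be written as
\begin{equation}\label{dense}
x=a_1e_1+\dots+a_ne_n+sy,
\end{equation}
where $a_i\in R$, $y\in N$, and the $e_i$ are distinct elements of a fixed basis
of $F$.

\begin{theorem}\label{ore}
Over a right Ore domain, every flat left module that has a strongly flat cover
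is strongly flat.
\end{theorem}

\begin{proof}
Let $f\colon S\to M$ be a strongly flat cover of a flat module $M$, and let $C$
be its kernel. Choose $N$ and $F$ as in (C), with $S$ a direct summand of $N$.

\medskip

{\em Step 1: $C=sC$ for every non-zero $s\in R$.}

Write $x\in C$ in the form (\ref{dense}), and set $A:=a_1R+\dots+a_nR+sR$. Then
$x\in AN$. Projecting onto $S$ we get $x\in AS$, so that $x\in AC$ by (A). That
is,
\[
x=a_1c_1+\dots+a_nc_n+sc\qquad\text{for some }c_1,\dots,c_n,c\in C.
\]
Take a morphism $F\to C$ with $e_i\mapsto c_i$ for all $i$. Since
$\Ext^1_R(N/F,C)=0$ by (B), it extends to a morphism $h\colon N\to C$. The
endomorphism $g:=1_S-h|_S$ of $S$ satisfies $fg=f$, so it is an automorphism,
and $g^{-1}(C)=C$. Now
\[
g(x)=x-\bigl(a_1c_1+\dots+a_nc_n+sh(y)\bigr)=s\bigl(c-h(y)\bigr)\in sC.
\]
Applying $g^{-1}$, we find that $x\in sC$.

\medskip

{\em Step 2: The epimorphism $f$ splits.}

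As $C$ is torsion-free, Step 1 shows that $C$ is a vector space over $Q$. The
$Q$-linear map $Q\otimes_RC\to Q\otimes_RS$ is injective by (A), so it has a
$Q$-linear left inverse $\rho$. The composite
\[
S\longrightarrow Q\otimes_RS\stackrel{\rho}{\longrightarrow}
Q\otimes_RC\longrightarrow C,
\]
in which the first map is $z\mapsto 1\otimes z$ and the last is multiplication,
is the identity on $C$. Hence $M$ is isomorphic to a direct summand of $S$, and
is strongly flat.
\end{proof}

\section{Right chain domains}

{\em From now on, $R$ is a right chain domain with Jacobson radical $J$.}

The ring $R$ is right Ore, so Section~\ref{s:ore} applies. It is local, and, for
$a,b\in R$,
\begin{equation}\label{chain}
a\notin bR\quad\text{implies}\quad b\in aJ.
\end{equation}
Since finitely generated right ideals are principal, all torsion-free left
modules are flat. In particular, all left ideals are flat.

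The next lemma is an analogue of Bass's result that $JP\ne P$ for a non-zero
projective module $P$ \cite[Proposition~2.7]{Bass}.

\begin{lemma}\label{nakayama}
If $I$ is a non-zero strongly flat left ideal of $R$, then $JI\ne I$.
\end{lemma}

\begin{proof}
We may suppose $J\neq0$. Choose non-zero elements $x\in I$ and $j\in J$, and set
$s:=xj$. Then $s\ne0$ and $x\notin sR$. Let $N=I\oplus I'$ and $F$ be as in (C).
Projecting onto $I$, we see that $x\notin sN$.

Write $x$ in the form (\ref{dense}), with $a_1R$ the largest of the right ideals
$a_iR$. As $x\notin sN$, we have $a_1\notin sR$, so that $s=a_1b$ for some
$b\in J$ by (\ref{chain}). Write $a_i=a_1r_i$ for $i\ge2$. Then $x=a_1w$, where
\[
w:=e+by,\qquad e:=e_1+r_2e_2+\dots+r_ne_n\in F\setminus JF.
\]
Since $a_1\ne0$ and $I'$ is torsion-free, $w$ belongs to $I$. But $F\cap JN=JF$
by (A). Hence $e\notin JN$, and so $w\notin JN$. Thus $w\in I\setminus JI$.
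\end{proof}

\begin{theorem}\label{main}
Let $R$ be a right chain domain over which $\SF$ is covering. Then:

{\rm (a)} $\SF=\Fl$.

{\rm (b)} $J=pR$ for some $p\in R$, $\bigcap_{n}J^n=0$, and $Ra\subseteq aR$ for
every $a\in R$.

{\rm (c)} If $R$ is left Ore, in particular if $R$ is a chain domain, then
$Ra=aR$ for every $a\in R$.
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{ore}. In (b) and (c) we may suppose $J\ne0$
and $a\ne0$.

(b) By (a), Lemma~\ref{nakayama} applies to every non-zero left ideal. In
particular, there exists $p\in J\setminus J^2$. If there were an element
$b\in J\setminus pR$, then (\ref{chain}) would give $p\in bJ\subseteq J^2$.
Hence $J=pR$, and $J^n=p^nR$ for every $n\ge0$.

Set $I:=\bigcap_nJ^n$. If $x\in I$, then for every $n$ we have $x=py_n$ with
$y_n\in J^n$. All the $y_n$ are equal because $R$ is a domain, so $x\in pI$.
Thus $JI=I$, and $I=0$ by Lemma~\ref{nakayama}. Consequently
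$a\in J^n\setminus J^{n+1}$ for some $n$, that is, $a=p^nu$ with $u$ a unit.
Therefore $aR=J^n$ is a two-sided ideal, and $Ra\subseteq aR$.

(c) Let $n$ be as above, and let $0\ne r\in R$. By the left Ore condition,
$xa=yar$ for some non-zero $x,y\in R$. If $x\notin yR$, then $y\in xJ$ by
(\ref{chain}), and cancelling $x$ gives $a\in Jar\subseteq J^{n+1}$, which is
false. So $x\in yR$, and cancelling $y$ gives $ar\in Ra$. Thus
$aR\subseteq Ra$, and equality follows from (b).
\end{proof}

This completes the proof of the theorem of Facchini and Nazemian. The rest of
the paper serves only to show that Theorem~\ref{main} is sharp. A domain with
$Ra=aR$ for all $a$ is left Ore, since $ab\in Ra\cap Rb$. So the only question
is whether the hypothesis in (c) holds automatically.

To see that it does not, we prove the converse of Theorem~\ref{main}, using the
classical construction of a basic submodule over a discrete valuation domain.
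The rings that occur are right noetherian. Facchini and Nazemian have a further
paper \cite{FN2} on strongly flat modules and right noetherian chain domains. We
have not seen its text, and claim no priority for the next two statements.

\begin{proposition}\label{converse}
If $J=pR$ for some $p\in R$ and $\bigcap_nJ^n=0$, then $\SF=\Fl$, and $\SF$ is
covering.
\end{proposition}

\begin{proof}
We may suppose $p\ne0$. As above, every non-zero element of $R$ has the form
$p^nu$ with $u$ a unit. Let $M$ be flat. Lift a basis of the $R/J$-vector space
$M/JM=M/pM$ to elements $m_i\in M$, and set $F:=\sum_iRm_i$. A linear
combination of the $m_i$ whose coefficients are not all zero can be written as
$p^n\sum_ir_im_i$ with some $r_i\notin J$. It is non-zero, because
$\sum_ir_im_i\notin pM$ and $M$ is torsion-free. So $F$ is free.

By construction, $M=F+pM$ and $F\cap pM=pF$. As $M$ is torsion-free, it follows
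that $p$ acts bijectively on $M/F$, and so does every element $p^nu$. Thus $M/F$
is a vector space over $Q$, and $M\in\SF$ by (C). Finally, $\Fl$ is a covering
class over every ring \cite{BEE}.
\end{proof}

\begin{example}\label{skew}
Let $\sigma$ be a non-surjective endomorphism of a field $k$, for instance the
Frobenius endomorphism of $\mathbb F_2(z)$. Let $R$ be the ring of skew power
series $\sum_{n\ge0}t^na_n$, where $a_n\in k$ and $at=t\sigma(a)$ for $a\in k$.
This is a domain in which every non-zero element has the form $t^nu$ with $u$ a
unit. Hence $R$ is a right chain domain with $J=tR$ and $\bigcap_nJ^n=0$, and
$\SF$ is covering by Proposition~\ref{converse}. But all the coefficients of an
element of $Rt$ lie in $\sigma(k)$, so $Rt\ne tR$.

More generally, Proposition~\ref{converse} shows that $\SF$ is covering over all
the rings of \cite[Example~5.18]{FN}, contrary to what is announced in the
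Introduction of that paper.
\end{example}

\end{document}
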